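# Equation of State and Edge Density of Vortex Lattices in Rotating Quantum Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and trial wavefunctions indicate that a rapidly rotating Bose-mixture droplet carries a triangular vortex lattice, follows a Thomas-Fermi profile, and keeps a finite size. We determine the large-particle-number ground state of the extended Gross-Pitaevskii functional without any ansatz. At every coupling, the coarse-grained density is the derivative of a convex pressure, and the mean density of the self-bound state cannot exceed the static saturation value. For small vortex cores we obtain the pressure, uniformly down to zero, to the order that distinguishes lattice geometries. The geometric term is the ground-state energy of two-dimensional jellium, which recent computer-assisted work identifies with the triangular lattice. We also prove that in this regime the density jumps at the edge, to nearly the saturation density rather than the spinodal density used earlier. The limiting radius is then 4/5 of the earlier estimate, and the limiting filling factor is larger by 25/16.

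## I. INTRODUCTION

A rotating Bose-Einstein condensate stores angular momentum in a lattice of quantized vortices. With repulsive interactions, the cloud expands without bound as the rotation frequency approaches the trap frequency [1]. A quantum droplet can behave differently, because it is bound by the balance between mean-field attraction and Lee-Huang-Yang (LHY) repulsion [2].

Yoğurt, Tanyeri, Keleş, and Oktel [3] studied such droplets under strong confinement. Their simulations show a triangular lattice. They described the envelope by a cubic Thomas-Fermi (TF) equation, cut off at the minimum of the local chemical potential, and deduced a finite limiting radius and filling factor. For the logarithmic two-dimensional nonlinearity, Gu and Cui [4] treated critical rotation numerically and variationally, and Nikolaou, Kavoulakis, and Ögren [5] used a Wigner-Seitz approximation. These calculations do not exclude competing states with holes, multiply quantized vortices, or many fragments.

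Rigorous results are available for repulsive gases. They include the leading vortex energy [6], the local density approximation [7], and recent results on the triangular lattice near the lowest Landau level [8]. Sandier and Serfaty [9] derived the Coulomb interaction of many vortices in Ginzburg-Landau theory. TF limits with competing nonlinearities have been studied without rotation [10]. A rotating droplet poses a further difficulty. At zero pressure the vacuum has the same grand potential as the liquid, so empty regions cost no bulk energy.

Here we prove three results for the model of Ref. [3]. Theorem 1 gives the exact limiting profile at every coupling. Theorem 2 gives the equation of state for small cores, including the term that depends on the vortex arrangement. Theorem 3 shows that the vortex liquid has nonzero density at zero pressure, which is what keeps the radius finite.

Section II sets up the model. Sections III, IV, and V treat the profile, the vortex energy, and the size and filling factor, respectively. Section VI discusses the scope of the results. The longer proofs are in the appendices.

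## II. MODEL AND PARAMETER REGIMES

In radial oscillator units, the extended Gross-Pitaevskii equation of Ref. [3] derives from

$$
E=\int d^2x\,\Big\{\tfrac12|(\nabla-i\Omega x^\perp)\psi|^2+\tfrac12(1-\Omega^2)|x|^2|\psi|^2+\gamma_{int}\Big[\tfrac{1-\alpha_s}{2}|\psi|^4+\tfrac25\beta_{LHY}|\psi|^5\Big]\Big\},
$$

with $\int|\psi|^2=N$, $\alpha_s>1$, and $0\le\Omega\le1$. The static liquid at zero pressure has density and binding energy per particle

$$
n_c=\frac{25(\alpha_s-1)^2}{36\beta_{LHY}^2},\qquad U=\frac{\gamma_{int}(\alpha_s-1)n_c}{6}.
$$

Setting $\psi(x)=\sqrt{n_c}\,u(\sqrt U x)$ gives $E/N=U(\mathcal E/\mathcal N-1)$, where

$$
\mathcal E[u]=\int\Big\{\tfrac12|\nabla_Au|^2+\frac{a|x|^2}{\mathcal N}|u|^2+W(|u|)\Big\},\qquad W(s)=s^2-3s^4+2s^5=s^2(1-s)^2(1+2s).
$$

Here $\nabla_A=\nabla-\frac i2Bx^\perp$. The three parameters are

$$
\mathcal N=\int|u|^2=\frac{NU}{n_c},\qquad B=\frac{2\Omega}{U},\qquad a=\frac{(1-\Omega^2)N}{2Un_c}.
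$$

The TF regime is $\mathcal N\to\infty$, and strong confinement means $a\gtrsim1$. One flux quantum occupies the area $\ell^2=2\pi/B$, so the cores are small when $B\ll1$. We write $\lambda=\ln\ell$.

Define the grand potential and the pressure by

$$
\mathcal G_\mu[u]=\int\Big\{\tfrac12|\nabla_Au|^2+W(|u|)-\mu|u|^2\Big\},\qquad
P_B(\mu)=\sup_LP_{B,L}(\mu),\qquad P_{B,L}=-\frac{\min\mathcal G_\mu}{L^2}.
$$

The minimum runs over states vanishing outside a square of side $L$. By magnetic translation invariance, the position of the square is irrelevant. Placing copies side by side shows that $P_{B,L}\to P_B$ as $L\to\infty$. A state with periodic density and current has mean grand potential at least $-P_B$, since cutting it off costs only a boundary term.

The function $P_B$ is convex and nondecreasing, and $0\le P_B\le P_0=\max_t[\mu t^2-W(t)]$. For $\mu\ge0$ the maximum is attained at the root $t=t_\mu\ge1$ of

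$$
1-6t^2+5t^3=\mu,\qquad\text{and}\qquad P_0=3t^4(t-1). \tag{1}
$$

Truncating $|u|$ at $t_\mu$ never raises $\mathcal G_\mu$. Finally, set

$$
\mu_B=\sup\{\mu:P_B(\mu)=0\},\qquad \rho_B=P_B'(\mu_B+).
$$

## III. THOMAS-FERMI PROFILE AT ARBITRARY COUPLING

**Theorem 1.** *Fix $B\ge0$ and $a>0$, and let $\mu$ solve $P_B(\mu)=a/\pi$. As $\mathcal N\to\infty$, ground states satisfy*

$$
\frac{\mathcal E}{\mathcal N}\to\mu-\int P_B(\mu-a|y|^2)\,d^2y,\qquad |u(\sqrt{\mathcal N}y)|^2\rightharpoonup P_B'(\mu-a|y|^2), \tag{2}
$$

*where the density converges weakly as a measure. If $B\to0$ as $\mathcal N\to\infty$, Eq. (2) holds with $P_0$. For $a=0$, $\mathcal E/\mathcal N\to\mu_B$. For every $B$,*

$$
P_B(\mu)\le P_0(\mu-\mu_B),\qquad\text{and hence}\qquad\rho_B\le1. \tag{3}
$$

*Proof.* The localization argument is of the type used in Ref. [7]. Take a partition $\sum\chi_j^2=1$ into squares of side $L+1$ that overlap in strips of width one. Position it so that the strips contain mass at most $C\mathcal N/L$. Since $W\ge0$ and $\sum\chi_j^5\le\sum\chi_j^4$,

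$$
\sum_jW(\chi_js)-W(s)\le\Big(1-\sum_j\chi_j^4\Big)(3s^4-2s^5)\le\Big(1-\sum_j\chi_j^4\Big)s^2 .
$$

Replacing $u$ by the pieces $\chi_ju$ therefore costs at most $C\mathcal N/L$, including the kinetic error.

Let $\varphi$ be continuous with compact support. Apply the definition of $P_B$ in each square, and send $\mathcal N\to\infty$ and then $L\to\infty$. This gives

$$
\frac{\mathcal E[u]}{\mathcal N}+\epsilon\int\varphi(y)|u(\sqrt{\mathcal N}y)|^2d^2y\ \ge\ \mu-\int P_B(\mu-a|y|^2-\epsilon\varphi)\,d^2y-o(1). \tag{4}
$$

For the upper bound, tile the plane with squares of side $L$. In each, place a minimizer for the local chemical potential. Its mean density lies between the one-sided derivatives of $P_{B,L}$. The total mass divided by $\mathcal N$ therefore tends to

$$
\int P_{B,L}'(\mu-a|y|^2)\,d^2y=\frac{\pi}{a}P_{B,L}(\mu),
$$

which tends to 1 as $L\to\infty$. The trial state is bounded and has kinetic energy $O(\mathcal N)$, so correcting its normalization costs $o(\mathcal N)$. Its energy matches Eq. (4) at $\epsilon=0$.

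Now subtract the limiting energy from Eq. (4), divide by $\epsilon$, and let $\epsilon\to0^\pm$. This yields the density, since $P_B$ has only countably many corners.

If $B\to0$, use $P_B\le P_0$ in the lower bound. For the upper bound use the $B=0$ minimizers, in the gauge centered on each square.

For $a=0$, the lower bound is $\mathcal G_{\mu_B}\ge0$. The upper bound uses many disjoint copies of a state with $\mathcal G_\mu<0$, for $\mu$ slightly above $\mu_B$.

To prove Eq. (3), let $I_p$ be the mean of $|u|^p$ over a square, and put $s=I_4/I_5$. The inequality $\mathcal G_{\mu_B}[su]\ge0$ says that the quadratic part of $\mathcal G_{\mu_B}[u]/L^2$ is at least $s^3I_5$. Hence

$$
\mathcal G_{\mu_B}[u]/L^2\ge I_5\,(s^3-3s+2)\ge0 .
$$

Jensen's inequality gives $I_5\ge I_2^{5/2}$ and $s\le I_2^{-1/2}$. For $I_2\ge1$ the middle expression is therefore at least $W(\sqrt{I_2})$. Subtracting $(\mu-\mu_B)I_2$ and minimizing over $I_2$ gives Eq. (3). ∎

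The cubic equation of Ref. [3] is the $B\to0$ case, Eq. (1). However, the profile ends where the pressure vanishes, at $t=1$. Reference [3] continues it to $t=4/5$, that is, to $n_{min}=\frac{16}{25}n_c$. That outer part has negative pressure and is absent from the ground state.

## IV. ENERGY OF THE VORTEX LATTICE

Fix $\mu_{max}$ and let $0\le\mu\le\mu_{max}$. From now on, constants $C$ depend only on $\mu_{max}$. With $t=t_\mu$, write states as $tu$, where $|u|\le1$. Then

$$
\mathcal G_\mu[tu]=t^2\int\big(e(u)-w_0\big),\qquad e(u)=\tfrac12|\nabla_Au|^2+w(|u|),
$$

$$
w(s)=t^2\big[W(s)+(t-1)(3-5s^2+2s^5)\big],\qquad w_0=w(0)=P_0/t^2 .
$$

On $0\le s\le1$ this potential satisfies

$$
W(s)\le w(s)\le C(1-s)^2,\qquad w(s)\ge w_0+W(s)-\tfrac53w_0s^2. \tag{5}
$$

We write $F(u;Q)=\int_Qe(u)$ and $Z(u;Q)=\int_Q(1-|u|)^2$.

Two constants enter the result. The first is a core energy, defined as in Ref. [11]. Let $I(R)$ be the minimum of $\int\{\frac12|\nabla u|^2+w(|u|)\}$ on a disc of radius $R$, with boundary value $x/|x|$. Set

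$$
\Gamma(\mu)=\lim_{R\to\infty}\big[I(R)/\pi-\ln R\big].
$$

Appendix A shows that this limit is finite, continuous in $\mu$, and uniform, including at $\mu=0$.

The second constant is electrostatic. On a torus $\mathbb T$, let $g$ be the zero-mean solution of $-\Delta g=2\pi(\delta-1/|\mathbb T|)$, and write $g(x)=-\ln|x|+g_{reg}+o(1)$ near the origin. For $J$ distinct points $p_i$ on a torus of area $J$, define

$$
c(p)=g_{reg}+\frac1J\sum_{i\ne j}g(p_i-p_j).
$$

Let $c_*$ be the infimum of $c(p)$ over all $J$ and all configurations on square tori.

**Theorem 2.** *As $B\to0$, uniformly for $0\le\mu\le\mu_{max}$,*

$$
P_B(\mu)=\Big[P_0(\mu)-\frac B2\,t_\mu^2\big(\ln\ell+c_*+\Gamma(\mu)+o(1)\big)\Big]_+ . \tag{6}
$$

*In particular, $\mu_B=\frac B2[\ln\ell+c_*+\Gamma(0)+o(1)]$.*

*Proof. Trial states.* Take any periodic configuration $p$ and dilate it by $\ell$. Put $h=\sum_jg(\cdot-p_j)$. The gradient of $h$, rotated by a right angle, has curl $2\pi\sum\delta_{p_j}-B$. It is therefore the superflow of a state of unit modulus.

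In a disc of radius $R=\sqrt\ell$ around each point, replace the factor $x/|x|$ of this state by the minimizer for $I(R)$. The rest of the superflow is $O(1/\ell)$ there, so each disc has energy $I(R)+o(1)$. By Green's formula, the exterior contributes $\pi[\ln(\ell/R)+c(p)]+o(1)$ per vortex.

The mean of $e$ is thus $\frac B2[\lambda+c(p)+\Gamma+o(1)]$. Letting $c(p)\to c_*$ proves "$\ge$" in Eq. (6).

For later use, let $u_\square$ be the square-lattice state with the simpler modulus $\min(1,\text{distance to the lattice})$. It has $F\le C\lambda$ and $Z\le\pi$ per vortex.

*Arbitrary states.* Divide the plane into square *cells* of side $L$, with

$$
L=M\ell,\qquad M=\lceil\lambda^5\rceil,\qquad K=M^2\lambda^2 .
$$

Call a cell *bad* if $F>K$. The following three lemmas hold for small $B$ and are proved in Appendices A and B.

**Lemma 1.** *A cell that is not bad is either* liquid, *with $Z\le CK^2$, or* empty, *with $\int|u|^2\le CK^2$. A liquid cell and an empty cell never share an edge. An empty cell has $F\ge w_0L^2/2$, and it has $F\ge w_0L^2$ if $w_0\le1/\ell$.*

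**Lemma 2 (gluing).** *Let $|u|,|u'|\le1$, let $d\ge0$ be a 1-Lipschitz function, and let $H\ge10\ell$. There is a random state $z$, with $|z|\le1$, that equals $u'$ where $d\le1$ and a constant phase times $u$ where $d\ge H$. In between, its averages obey*

$$
\langle e(z)\rangle\le\Big(1+\frac{C\lambda\ell}{H}\Big)\big[e(u)+e(u')\big]+\frac{C\lambda}{\ell H}+\frac CH\big[(1-|u|)^2+(1-|u'|)^2\big],
$$

$$
\langle(1-|z|)^2\rangle\le(1-|u|)^2+(1-|u'|)^2+\frac{C}{\ell H}.
$$

**Lemma 3.** *Let $z$ be magnetic-periodic on a cell, with $|z|\le1$ and $Z\le\ell^{-1/2}L^2$. Then $F\ge\pi M^2[\lambda+c_*+\Gamma-o(1)]$, uniformly in $z$ and $\mu$.*

Consider a liquid cell with $F(u)\le2\pi M^2\lambda$. Apply Lemma 2 with $u'=u_\square$, $H=\lambda^3\ell$, and $d$ the distance to the cell boundary. The resulting state is magnetic-periodic.

The frame $d<H$ contains $O(M\lambda^3)$ vortices of $u_\square$, with total energy $O(M^2/\lambda)$. The other error terms are no larger. Some realization therefore satisfies

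$$
F(z)+Z(z)/\ell\le F(u)+CM^2/\lambda .
$$

Lemma 3 applies to this $z$ and gives

$$
F(u)\ge\kappa L^2,\qquad \kappa=\tfrac B2\,[\lambda+c_*+\Gamma-o(1)].
$$

Bad cells and the remaining liquid cells satisfy this bound trivially. By Lemma 1, empty cells satisfy $F\ge\min(w_0,\kappa)L^2$. Summing over cells gives $P_B\le t^2[w_0-\kappa]_+$, which proves Eq. (6).

The formula for $\mu_B$ follows from $P_0(\mu)=\mu+O(\mu^2)$ and the continuity of $\Gamma$. ∎

The trial states work for any lattice, so $c_*\le c_\triangle$. For a Bravais lattice with modular parameter $\tau$, the Kronecker limit formula gives $c=-\ln\big(2\pi\sqrt{\operatorname{Im}\tau}\,|\eta(\tau)|^2\big)$. Thus $c_\triangle=-1.3211$ and $c_\square=-1.3105$, whose difference is Tkachenko's value [12]. The classical bound obtained by spreading each charge over a disc of unit area [13] gives $c_*\ge-\frac34-\frac12\ln\pi$. Therefore

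$$
-1.3224\le c_*\le c_\triangle .
$$

This already excludes the square lattice. It also places the triangular lattice within $0.0013\,\Omega$ per particle of the ground state as $B\to0$.

Theorem 2.4(i) of Ref. [14] states that $c(p)\ge c_\triangle$ for all configurations on all rectangular tori; see also Ref. [15]. That result gives $c_*=c_\triangle$. These works are recent computer-assisted preprints, and none of our proofs depends on them.

The limiting energy in Eq. (2) equals $\max_\mu[\mu-\frac\pi a\int_0^\mu P_B]$. Insert Eq. (6). The shifts of the maximizer and of the edge contribute only $O(B^2\lambda^2)$. Taking $\mathcal N\to\infty$ and then $B\to0$, we obtain

$$
\frac EN=\frac{E_{TF}}N+\Omega\Big[\frac12\ln\frac{\pi U}{\Omega}+c_*+\langle\Gamma\rangle+o(1)\Big]. \tag{7}
$$

Here $E_{TF}$ is the energy obtained from $P_0$, and $\langle\Gamma\rangle$ is the average over the corresponding density. At $\Omega=1$, Eq. (7) holds with $E_{TF}/N=-U$ and $\langle\Gamma\rangle=\Gamma(0)$. The core energy thus remains finite at $n_c$, where the healing-length estimate of Ref. [3] diverges.

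The proof also constrains the vortices of a ground state, for fixed $a>0$ and the same order of limits. By Eq. (2), the cell bounds sum to the ground-state energy up to $o(B)\mathcal N$. All but a vanishing fraction of the cells inside the droplet are therefore liquid and saturate their bound up to $o(M^2)$.

In such a cell, the glued state $z$ has the phase of the ground state, up to a constant, outside a thin frame. Equation (B5) below shows that all but $o(M^2)$ of its circulation is carried by isolated, singly quantized vortices. After $o(M^2)$ points are changed, these vortices form a configuration with Coulomb energy $c_*+o(1)$.

## V. DROPLET SIZE AND FILLING FACTOR

In oscillator units, the profile in Eq. (2) has radius

$$
R^2=\frac{N}{\pi n_c}\,\frac{\mu-\mu_B}{P_B(\mu)},\qquad P_B(\mu)=\frac a\pi .
$$

As the residual confinement $a$ is removed, $R^2\to N/(\pi n_c\rho_B)$. The size remains finite precisely when $\rho_B>0$.

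This does not follow from self-binding alone, since a dilute gas of self-bound fragments would have $\rho_B=0$. Nor does it follow from Eq. (6), whose error term could hide such a phase near $\mu_B$.

**Theorem 3.** *There are constants $B_0>0$ and $C$ such that, for $0<B\le B_0$,*

$$
1-C\sqrt B\,|\ln B|^7\le\rho_B\le1 .
$$

The upper bound is Eq. (3), and the lower bound is proved in Appendix C. The idea is that joining two pieces of vortex liquid costs much less than a free surface. Any bound state can then be converted into a space-filling one with no larger energy.

Let $\nu=N/(\Omega R^2)$ be the number of particles per flux quantum. In the rapid-rotation limit, $\nu\to\pi n_c\rho_B$. By Eq. (3), this never exceeds $\pi n_c$, whatever the coupling. For small $B$, Theorem 3 gives

$$
R^2\simeq\frac{N}{\pi n_c},\qquad \nu\simeq\pi n_c=\frac{25\pi(\alpha_s-1)^2}{36\beta_{LHY}^2},
$$

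with relative error $O(\sqrt B|\ln B|^7)$. Reference [3] has $n_{min}$ in place of $n_c$. The radius here is thus $4/5$ of that estimate, and the filling factor is $25/16$ times as large.

For the low-filling example of Ref. [3], $\pi n_c/\Omega\approx6.1$. The estimate given there is 3.8, and the simulation gives 6.25. This comparison is only suggestive, because neither $a$ nor $B$ is small in that example.

## VI. DISCUSSION AND CONCLUSION

We have obtained the limiting profile of a rotating droplet at every coupling. For small cores, we have also obtained its vortex energy and proved that its limiting radius is finite. The comparison is with all states, including those with holes, antivortices, or fragments.

The results have the following limits.

- They concern the extended Gross-Pitaevskii functional and say nothing about quantum melting of the lattice.
- In Sec. V and Eq. (7), the limit $\mathcal N\to\infty$ is taken first.
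- We have not computed $B_0$ or proved $\rho_B>0$ for large $B$. The main simulations of Ref. [3] have $B$ between about 4 and 5, where only Theorem 1 is known to apply.
- Triangular optimality is meant in the sense of Eq. (7). It does not assert that the ground state is a single perfect crystal.

## APPENDIX A: CORES, CELLS, AND GLUING

Write $\mathbf v$ for the gauge-invariant phase gradient, so that $\operatorname{curl}\mathbf v=-B$ wherever the state is nonzero. On a circle of radius $s$ and degree $d$, the Cauchy-Schwarz inequality gives

$$
\tfrac12\oint|\mathbf v|^2\ge\frac{\pi(d-Bs^2/2)^2}{s}\ge\frac{\pi|d|(1-Bs^2)}{s}. \tag{A1}
$$

We use the standard growth-and-merging construction [16]. Suppose the phase is defined outside finitely many disjoint closed discs of total radius $r_0$. For any $r>r_0$, these are contained in disjoint closed discs $D_j$ of total radius $r$ and degrees $d_j$, such that

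$$
\tfrac12\int|\mathbf v|^2\ge\pi|d_j|(1-Br^2)\ln(r/r_0) \tag{A2}
$$

on the part of each $D_j$ outside the original discs. This results from integrating Eq. (A1) along the growth.

**The core constant.** Extending a state by $x/|x|$ shows that $I(R)-\pi\ln R$ is nonincreasing.

For a lower bound we follow Sandier [16]. Take a smooth state, extended in this way, and let $l(s)$ be the length of $\{|u|=s\}$. The set $\{|u|\le s\}$ is covered by discs of total radius at most $l(s)$. Grow them to total radius $R$; they stay inside the disc of radius $3R$. The coarea formula and Eq. (A2) with $B=0$ give

$$
I(R)+\pi\ln3\ge\int_0^1\Big[\sqrt{2w(s)}\,l(s)+2\pi s\ln\frac{R}{l(s)}\Big]ds\ge\pi\ln R-C .
$$

The last step minimizes over $l$ and uses $\sqrt{2w}\ge s(1-s)$. Hence $\Gamma$ is finite.

Multiplying $w$ by a constant $b$ adds $\frac12\ln b$ to $\Gamma$. At $\mu>0$, the ratio $w_{\mu'}/w_\mu$ tends uniformly to 1 as $\mu'\to\mu$, so $\Gamma$ is continuous there. At $\mu=0$ it is continuous because it is nondecreasing and is an infimum of continuous functions. Dini's theorem then gives uniform convergence.

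**Proof of Lemma 1.** Let $Q$ be a cell, or two cells sharing an edge. Put

$$
Y=\int_Q\big\{\tfrac12|\nabla|u||^2+W(|u|)\big\}\le F(u;Q).
$$

By the coarea formula, some level $s\in(\frac13,\frac23)$ of $|u|$ has length at most $CY$. By the relative isoperimetric inequality, one side of this level has area at most $CY^2$. We have $(1-|u|)^2\le CW$ above the level and $|u|^2\le CW$ below it. Hence either $Z$ or $\int_Q|u|^2$ is at most $C(Y+Y^2)$.

Since $K^2\ll L^2$, the two alternatives exclude each other for cells that are not bad. Applying the argument to a pair of cells gives the statement about shared edges.

In an empty cell, Eq. (5) gives

$$
F\ge w_0L^2+Y-Cw_0(Y+Y^2),\qquad Y\le K,
$$

which implies both energy bounds. ∎

**Proof of Lemma 2.** The averaging is in the spirit of the Hardt-Lin projection argument [17]. Choose $\tau$ uniformly in $[2,H-\ell-2]$ and $\theta$ uniformly in $[0,2\pi]$. Put $f=\min(|u|,|u'|)$.

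Take $z=u'$ for $d\le\tau-1$, and $z=e^{i\theta}u$ for $d\ge\tau+\ell+1$. In the two adjoining strips of width one, keep the respective phase and interpolate the modulus linearly to $f$. In these strips,

$$
e(z)\le C\big[e(u)+e(u')+(1-f)^2\big].
$$

A given point lies in one of them with probability at most $C/H$.

In the layer $\tau<d<\tau+\ell$, set

$$
\chi=\frac{d-\tau}{\ell},\qquad \zeta=(1-\chi)\frac{u'}{|u'|}+\chi e^{i\theta}\frac{u}{|u|},\qquad z=\frac{f\,\zeta}{\max(|\zeta|,1/\ell)},
$$

with $z=0$ where $f=0$. This is a Lipschitz function of $u$, $u'$, and $\chi$, and it matches the strips on both sides.

We have $f|\nabla_A\zeta|\le|\nabla_Au|+|\nabla_Au'|+2/\ell$. Also, $|z|=f$ unless $|\zeta|<1/\ell$. Therefore

$$
e(z)\le C\,\frac{e(u)+e(u')+\ell^{-2}}{\max(|\zeta|,1/\ell)^2}.
$$

At a fixed point, let $\theta'\in[0,2\pi]$ be the relative phase of the two terms in $\zeta$. The pair $(\chi,\theta')$ has probability density at most $C\ell/H$, and

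$$
|\zeta|^2\ge C^{-1}\big[(\chi-\tfrac12)^2+(\theta'-\pi)^2\big].
$$

The layer thus contributes at most $C\lambda\ell/H$ to the average of $\max(|\zeta|,1/\ell)^{-2}$. The event $|\zeta|<1/\ell$ has probability at most $C/(\ell H)$. Both inequalities of the lemma follow. ∎

## APPENDIX B: LOWER BOUND ON A TORUS

We prove Lemma 3. We may assume that $z$ is smooth and that $F\le2\pi M^2\lambda$. The symbol $\Pi$ denotes any quantity bounded by a fixed power of $\lambda$. Set

$$
\delta=\lambda^{-2},\qquad r=\ell^{0.90},\qquad \varrho=\ell^{0.91},\qquad r_1=\ell^{0.92}.
$$

### 1. Vortex discs

By the coarea formula, some regular level of $|z|$ in $(1-2\delta,1-\delta)$ has length at most $CF/\delta^2\le\Pi$. Cover it by disjoint discs of total radius at most $\Pi$. Their complement is connected, so the assumption on $Z$ forces $|z|>1-2\delta$ there.

Grow the discs to total radius $r$. By Eq. (A2), the resulting discs $D_j$, with centers $x_j$ and degrees $d_j$, satisfy

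$$
F(z;D_j)\ge\pi|d_j|(0.90\lambda-C\ln\lambda),\qquad\sum_jd_j=M^2. \tag{B1}
$$

In particular, $\sum|d_j|\le CM^2$.

Regard $D_j$ as $|d_j|$ unit charges at $x_j$, and let $k$ be the total number of negative units. Call a unit *single* if it is positive and no other unit lies within $r_1$ of it. Let $m$ be the number of units that are not single. There are then $M^2+2k-m$ single units.

### 2. Core energy of a single unit

We claim that the disc of radius $\varrho$ around a single unit has energy

$$
F\ge\pi[\ln\varrho+\Gamma-o(1)]. \tag{B2}
$$

Consider the concentric circles with radii $s\in[\lambda r,\varrho]$ that avoid every $D_j$. The excluded radii have logarithmic measure at most $2/\lambda$. Each remaining circle has degree one, so $\oint e\ge(1-C\delta)\pi/s$.

Suppose first that all of them have $\oint e>(\pi+\lambda^{-1/2})/s$. Integrating over $s$ and adding Eq. (B1) gives at least $\pi\ln\varrho+0.01\lambda^{1/2}-C\ln\lambda$. This implies Eq. (B2).

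Otherwise, choose a circle with $\oint e\le(\pi+\lambda^{-1/2})/s$. Use the gauge centered on the unit. The vector potential then has $L^2$ norm $O(\ell^{-0.18})$ in the disc, so removing it changes the energy by $o(1)$.

On the circle write $z=fe^{i(\theta+\phi(\theta))}$, with $\phi$ periodic. Subtracting the leading term $\pi/s$ shows that

$$
\int_0^{2\pi}\phi'^2\,d\theta+s\oint\big[|\partial_\parallel f|^2+(1-f)^2\big]\le C\lambda^{-1/2}.
$$

Between radii $s$ and $2s$, interpolate $f$ linearly to 1 and $\phi$ linearly to its mean. This extension costs $\pi\ln2+o(1)$. The energy inside radius $s$ is therefore at least

$$
I(2s)-\pi\ln2-o(1)\ge\pi(\ln s+\Gamma)-o(1).
$$

The circles between $s$ and $\varrho$ add $\pi\ln(\varrho/s)-o(1)$, which proves Eq. (B2).

### 3. Removing negative charges

Define the *holes* to be the $D_j$, the discs of radius $r$ around all units, and the discs of radius $\varrho$ around single units. For integer charges $q_j$ on the charged centers, with $\sum q_j=M^2$, put

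$$
\Phi(q)=\sup_h\Big[2\pi\sum_jq_jh(x_j)-B\int h-\tfrac12\int|\nabla h|^2\Big].
$$

The supremum runs over periodic $H^1$ functions that are constant on each hole.

By Stokes' theorem, the linear terms for $q=d$ equal $\int\mathbf v\times\nabla h$. Hence $\frac12\int|\mathbf v|^2\ge\Phi(d)$ outside the holes. Since $\delta F=o(M^2)$, the energy of $z$ outside the holes is at least $\Phi(d)-o(M^2)$.

Suppose that $q_j<0$, and let $h$ be a maximizer. Among the positive charges, let $x_i$ be one where $h$ is largest. Replacing $h$ by $\min(h,h(x_i))$ would strictly increase the functional unless $h\le h(x_i)$ everywhere. Thus $h(x_j)\le h(x_i)$.

Delete one positive unit at $x_i$ and one negative unit at $x_j$. Because $\Phi$ is quadratic, it changes by

$$
-2\pi[h(x_i)-h(x_j)]+\sup_{\tilde h}\Big\{2\pi[\tilde h(x_j)-\tilde h(x_i)]-\tfrac12\int|\nabla\tilde h|^2\Big\}.
$$

The first term is nonpositive. The second is at most the energy of two opposite unit charges spread over circles of radius $r$, which is at most $2\pi\ln(L/r)+C$. After $k$ deletions we reach charges $q\ge0$ with

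$$
\Phi(d)\ge\Phi(q)-k(0.2\pi\lambda+C\ln\lambda). \tag{B3}
$$

### 4. Reduction to the Coulomb energy

List the remaining units as $p_1,\dots,p_{M^2}$. Let $g_1$ and $g_2$ be the Green function of the cell, averaged once and twice over circles of radius $\varrho$. Take $h=\sum_ig_1(\cdot-p_i)$.

The gradient of $h$ is at most $\Pi/\varrho$ everywhere. On the disc of radius $\varrho$ around a single unit it is at most $\Pi/r_1$, because the averaged logarithm is constant inside its own circle. The oscillations of $h$ over all holes therefore sum to at most $\Pi\ell^{-0.01}$.

Compose $h$ with a function that has slope 0 on the values taken in the holes and slope 1 elsewhere. This makes $h$ admissible, does not increase its gradient, and changes its values by at most $\Pi\ell^{-0.01}$. Since $\Delta g\le2\pi/L^2$, we also have $g_1\ge g_2-C\varrho^2/L^2$. Hence

$$
\Phi(q)\ge\pi\sum_{i,j}g_2(p_i-p_j)-o(1).
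$$

Call $p_i$ *crowded* if another $p_j$ lies within $2r_1$ of it, and let $b$ be the number of crowded points. At least $m-2k$ of the remaining units were not single. Each of these is either crowded or within $r_1$ of a deleted unit. A deleted unit is that close to at most one uncrowded point. Therefore

$$
m\le b+4k .
$$

We now use a version of Lieb's separation argument [18]. Let $V=\sum_{j\ne i}g_2(\cdot-p_j)$, and let $x$ lie within $2r_1$ of one of these $p_j$. Compare $V(x)$ with its average over the circle of radius $\ell$ around $x$.

The nearby point contributes at least $\ln(\ell/r_1)-C$ to the difference. Each other point contributes at least $-C\ell^2/L^2=-C/M^2$. Thus

$$
V(x)\ge\min V+0.08\lambda-C .
$$

Moving a crowded point to a minimum of $V$ therefore leaves it uncrowded and lowers $\pi\sum g_2$ by at least $0.16\pi\lambda-C$.

Repeat this until no point is crowded. Every crowded point that is never moved had a neighbor that was moved. Each moved point was a neighbor of at most five such points, since they are pairwise more than $2r_1$ apart. At least $b/6$ moves are therefore made.

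Both $g$ away from the origin and $g+\ln|x|$ near it are subharmonic. So $g_2\ge g$ at the final separations, and $g_2(0)\ge g_{reg}-\ln\varrho$. Let $p$ be the final configuration, rescaled to unit density. Then

$$
\Phi(q)\ge\pi M^2[0.09\lambda+c(p)]+0.02\pi\lambda b-o(1). \tag{B4}
$$

### 5. Summation

Use Eq. (B2) for single units, Eq. (B1) for the other charged discs, and Eqs. (B3) and (B4) outside the holes. These regions are disjoint. The sum is

$$
F\ge\pi M^2[\lambda+c(p)+\Gamma-o(1)]+\pi\lambda(1.62k+0.02b-0.01m)-C(k+m)\ln\lambda .
$$

With $m\le b+4k$, this gives, for large $\lambda$,

$$
F\ge\pi M^2[\lambda+c(p)+\Gamma-o(1)]+0.005\pi\lambda(k+b). \tag{B5}
$$

Since $c(p)\ge c_*$, Lemma 3 follows. ∎

## APPENDIX C: DENSITY AT ZERO PRESSURE

We prove the lower bound of Theorem 3. Take $\mu_B<\mu<2\mu_B$. By Theorem 2, $w_0\le\mu\le C_1\lambda/\ell^2$. Choose $C_1$ large enough that the mean energy density of $u_\square$ obeys the same bound.

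Since $P_B(\mu)>0$, there is a compactly supported $u$ with $|u|\le1$ and $\int(e(u)-w_0)<0$. By Lemma 1, empty cells contribute nonnegatively to this integral. Each bad cell contributes at least $K/2$. The union $A$ of the liquid cells is therefore nonempty.

Let $S$ consist of the liquid cells that touch the complement of $A$, along an edge or at a corner. By Lemma 1, each of them has a bad cell among its eight neighbors. With $\beta=|S|/|A|$, it follows that

$$
\frac{F(u;A)}{|A|}<w_0-\frac{\beta\lambda^2}{16\ell^2}. \tag{C1}
$$

Since $F\ge0$, we also have $\beta\le C/\lambda\le\frac12$.

Take a torus $\mathbb T$ made of cells and large enough to contain $A$, and put $\alpha=|A|/|\mathbb T|$. Starting from $u_0=u_\square$, define random periodic states $u_i$ as follows.

Translate $u$ and $A$ magnetically by a uniformly random cell vector. Then glue $u$ into $u_i$ using Lemma 2, with $H=L$ and $d$ the distance to the complement of the translated $A$. Call the result $u_{i+1}$. The transition region lies in the translated $S$.

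Let $\bar F_i$ and $\bar Z_i$ be the expected values of $F(u_i;\mathbb T)/|\mathbb T|$ and $Z(u_i;\mathbb T)/|\mathbb T|$. We show by induction that

$$
\bar F_i\le C_1\lambda/\ell^2,\qquad \bar Z_i\le C_2K^2/L^2 .
$$

The cells of $A$ have $F\le K$ and $Z\le CK^2$. Averaging Lemma 2 over translations, and using $\lambda\ell/L\le\lambda^{-4}$, gives

$$
\bar F_{i+1}\le(1-\alpha)\bar F_i+\alpha\Big[\frac{F(u;A)}{|A|}+\beta\,\frac{C\lambda}{\ell^2}\Big],
$$

$$
\bar Z_{i+1}\le(1-\alpha)\bar Z_i+\alpha\Big[\beta\bar Z_i+\frac{CK^2}{L^2}\Big].
$$

For small $B$, Eq. (C1) shows that the first bracket is at most $w_0$. The second inequality preserves the bound on $\bar Z_i$ if $C_2\ge2C$. This closes the induction and gives $\limsup_i\bar F_i\le w_0$.

Since $1-|u_i|^2\le2(1-|u_i|)$, the expected mean density is at least

$$
1-2\bar Z_i^{1/2}\ge1-C\lambda^7/\ell .
$$

For $\mu'>\mu$, use $t_\mu u_i$ as a periodic trial state for $P_B(\mu')$. Take expectations and let $i\to\infty$. Since $t_\mu\ge1$,

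$$
P_B(\mu')\ge(\mu'-\mu)\big(1-C\lambda^7/\ell\big).
$$

Letting $\mu\downarrow\mu_B$ and then $\mu'\downarrow\mu_B$ proves Theorem 3. ∎
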